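\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\begin{document}

\title[Indivisibility of class numbers of function fields]
{Indivisibility of class numbers of function fields of given degree over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

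\begin{abstract}
We show that, for every finite field $\F_q$, every $n\ge 2$ and every odd integer $M$, infinitely many extensions of $\F_q(x)$ of degree $n$ without intermediate fields have class number prime to $M$. We prove analogous results for Kummer and Artin--Schreier extensions. Over an arbitrary global function field, and for every prime $\ell$ outside an explicit finite set, we obtain infinitely many $S_n$-extensions with prescribed completions and relative class number prime to $\ell$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Introduction}

The subject of this paper is the existence of infinitely many function fields, of given degree and with given field of constants, whose class numbers avoid given primes. Our results extend those of H.~Ichimura \cite{Ich}, of A.~Pacelli and M.~Rosen \cite{PR}, and of M.~Daub, J.~Lang, M.~Merling, A.~Pacelli, N.~Pitiwan and M.~Rosen \cite{DLMPPR}.

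Let $q$ be a power of a prime $p$, and let $n\ge 2$. For a global function field $K$, let $h_K$ denote the number of divisor classes of degree $0$. An extension is called \emph{geometric} if it does not enlarge the field of constants.

\begin{thm}[=Theorem \ref{thm:simultaneous}]\label{main1}
Let $M$ be a positive integer. In each of the following cases there are geometric separable extensions $K/\F_q(x)$ of degree $n$ and of arbitrarily large genus such that $(h_K,M)=1$.
\begin{enumerate}[$(1)$]
\item The integer $n$ is arbitrary, and $M$ is odd or $q$ is even. Here $K$ can be chosen so that the Galois group of its normal closure is doubly transitive, and equal to $S_n$ if $p\nmid n(n-1)$.
\item We have $n\mid q-1$ and $(M,n)=1$. Here $K$ can be chosen cyclic, with the infinite place totally ramified, or unramified of any prescribed residue degree dividing $n$.
\item We have $n=p$, and $M$ is arbitrary. Here $K$ can be chosen cyclic.
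\end{enumerate}
\end{thm}

For one prime at a time we can allow any base field and any local conditions. Let $k$ be a global function field with field of constants $\F_q$, and let $P_k(T)\in\Z[T]$ be the numerator of its zeta function. For a place $v$ of $k$, let $q_v$ be the order of its residue field. Put $c(z)=\prod_{1\le i\le n}(z^i-1)$.

\begin{thm}[=Theorem \ref{thm:local}]\label{main2}
Let $S$ be a finite set of places of $k$, and let $A_v$ be an \'etale $k_v$-algebra of degree $n$ for each $v\in S$. Define a non-zero integer by
\begin{equation}\label{B}
B=c(q)^4\prod_{v\in S}c(q_v)\prod_{1\le i\le n-1}P_k(q^i).
\end{equation}
For every prime $\ell\neq p$ there are infinitely many geometric separable extensions $K/k$ of degree $n$, with Galois group $S_n$, such that $K\otimes_k k_v\simeq A_v$ for all $v\in S$ and
\[
\ord_\ell(h_K/h_k)\le \ord_\ell(B).
\]
In particular, $\ell\nmid h_K/h_k$ for these fields if $\ell\nmid pB$.
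\end{thm}

Ichimura \cite{Ich} treated quadratic extensions of $\F_q(x)$ and the prime $3$. Pacelli and Rosen \cite{PR} treated the prime $3$ in higher degree for suitable $q$. An arbitrary prime $\ell$ and an arbitrary degree $n$ were treated in \cite{DLMPPR}, for $q$ large, congruent to $-1$ modulo $\ell$, and subject to a further congruence depending on $n$. For odd primes, Theorem \ref{main1} (1) removes every condition on $q$, and it handles any finite set of primes at once.

Much finer, statistical information is known when $q$ is large in terms of $\ell$. See J.~Achter \cite{Ach}, J.~Ellenberg, A.~Venkatesh and C.~Westerland \cite{EVW}, A.~Landesman and I.~Levy \cite{LL}, and, for superelliptic curves, H.~J.~Kim \cite{Kim}. Those methods do not apply when $\ell$ is large in terms of $q$, which is the main range of Theorem \ref{main2}. That theorem is an analogue, in every degree, of the theorem of A.~Wiles \cite{Wil} on imaginary quadratic fields with local conditions.

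\begin{rem}
The following cases are not settled here: cyclic extensions whose degree is neither $p$ nor a divisor of $q-1$; the prime $2$ in Theorem \ref{main1} (1) when $q$ is odd; and the prime $p$ in Theorem \ref{main2}. At the other primes dividing $B$, Theorem \ref{main2} only bounds the valuation.
\end{rem}

The proofs are divided into four steps.

\textbf{Step 1.} To find curves whose zeta functions have numerators built from binomials $1-\beta T^d$, where $d$ is large and under our control.

We use quotients of Fermat curves, Artin--Schreier curves, and the curves $y^n=L(x)$, where $L$ is the linearized associate of a primitive polynomial in the sense of O.~Ore \cite{Ore}. The computation of such zeta functions by Gauss sums is the classical method of H.~Davenport and H.~Hasse \cite{DH}. Our concern is to choose the parameters so that Frobenius has no short orbit on the relevant characters, since a short orbit would contribute a fixed factor to the class number.

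\textbf{Step 2.} To show that $\beta\not\equiv 1$ modulo every prime above $M$.

For the curves $y^n=L(x)$ we make each $\beta$ congruent to a non-trivial root of unity. For the other two families we use the order of $q$ modulo a prime factor of the class number. This proves Theorem \ref{main1}.

\textbf{Step 3.} To prove a relation between relative class numbers in degree $n$ and special values of $\zeta_k$.

We count elements with prescribed local behaviour in a division algebra of degree $n$ in two ways (Proposition \ref{relation}). This is the anisotropic case of the trace formula for Lie algebras. For its use in counting points on Hitchin fibres, see B.~C.~Ng\^o \cite{Ngo} and P.-H.~Chaudouard \cite{Cha}.

\textbf{Step 4.} To read the relation modulo powers of $\ell$.

The idea of deducing indivisibility from a class number relation is due to P.~Hartung \cite{Har}. We choose auxiliary places which force a new field to appear without increasing our bound for the $\ell$-adic valuation of the sum. This proves Theorem \ref{main2}.

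\medskip
In \S\ref{sec:prelim}, we collect facts on zeta functions and Gauss sums.
In \S\ref{sec:curves}, we compute the zeta functions of the three families.
In \S\ref{sec:cong}, we prove Theorem \ref{main1}.
In \S\ref{sec:relation}, we establish the class number relation.
In \S\ref{sec:local}, we prove Theorem \ref{main2}.

\subsection{Notation}

A curve given by an affine equation means its smooth projective model. For a prime $\ell$, $\ord_\ell$ denotes the $\ell$-adic valuation. For non-zero rational numbers $a$ and $b$, we write $a\sim b$ if $a/b$ is an integral power of $q$.

For a place $v$ of $k$, we fix a uniformizer $\varpi_v$ of the completion $k_v$. We write $\A$ for the ring of adeles of $k$, and $\zeta_k(s)=\prod_v(1-q_v^{-s})^{-1}$. The Galois group of a separable extension of degree $n$ means that of its normal closure, viewed as a subgroup of $S_n$. Non-trivial multiplicative characters of finite fields are extended by $\chi(0)=0$.

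\section{Zeta functions and Gauss sums}\label{sec:prelim}

\subsection{Zeta functions}

Here we recall how the class number is read off from point counts. Let $C$ be a geometrically connected curve of genus $g$ over $\F_q$ with function field $K$. The polynomial $P_K$ has degree $2g$ and satisfies
\begin{equation}\label{logP}
\log P_K(T)=\sum_{r\ge 1}\bigl(\sharp C(\F_{q^r})-q^r-1\bigr)\frac{T^r}{r},
\qquad h_K=P_K(1).
\end{equation}
Its roots have absolute value $q^{-1/2}$, and $P_K(T)=q^gT^{2g}P_K(1/qT)$. In particular, for an integer $i\ge 2$,
\begin{equation}\label{zetavalue}
\zeta_k(i)\sim\frac{P_k(q^{i-1})}{(q^i-1)(q^{i-1}-1)}\neq 0 .
\end{equation}

\begin{lem}\label{binomial}
Let $d\ge 1$, and let $\beta_1,\dots,\beta_t$ be complex numbers. Suppose that $\sharp C(\F_{q^r})=q^r+1$ when $d\nmid r$, and that
$\sharp C(\F_{q^r})=q^r+1-d\sum_i\beta_i^j$ when $r=dj$. Then $P_K(T)=\prod_i(1-\beta_iT^d)$.
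\end{lem}

\begin{proof}
By \eqref{logP}, $\log P_K(T)=-\sum_i\sum_{j\ge1}(\beta_iT^d)^j/j$.
\end{proof}

\subsection{Gauss sums}

Let $\psi$ be a non-trivial additive character of $\F_p$. For a finite field $E$ of characteristic $p$ and a non-trivial character $\chi$ of $E^\times$, put
\[
\psi_E=\psi\circ\Tr_{E/\F_p},\qquad G(\chi)=\sum_{u\in E}\chi(u)\psi_E(u).
\]
We use three standard facts \cite[Chapters 8, 10 and 11]{IR}. First, $G(\chi)\overline{G(\chi)}=\sharp E$. Second, if $\chi_1$, $\chi_2$ and $\chi_1\chi_2$ are non-trivial, then
\begin{equation}\label{Jacobi}
\sum_{u\in E}\chi_1(u)\chi_2(1-u)=G(\chi_1)G(\chi_2)/G(\chi_1\chi_2).
\end{equation}
Third, if $[E':E]=j$, then the Davenport--Hasse relation says that
\begin{equation}\label{lifting}
-G(\chi\circ\Nr_{E'/E})=(-G(\chi))^j.
\end{equation}

The next evaluation goes back to Stickelberger.

\begin{lem}\label{pure}
Let $Q$ be a power of $p$, and let $\chi$ be a non-trivial character of $\F_{Q^{2j}}^\times$ whose order is odd and divides $Q+1$. Then $G(\chi)=-(-Q)^j$, for every choice of $\psi$.
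\end{lem}

\begin{proof}
The character $\chi$ factors through the norm to $E=\F_{Q^2}$. By \eqref{lifting} we may therefore assume $j=1$. Then $\chi$ is trivial on $\F_Q^\times=(E^\times)^{Q+1}$. For $u\in E^\times$, the sum $\sum_{t\in\F_Q^\times}\psi_E(tu)$ equals $Q-1$ if $u+u^Q=0$, and $-1$ otherwise. The non-zero solutions of $u+u^Q=0$ form one coset $u_0\F_Q^\times$. Summing over $E^\times/\F_Q^\times$ gives $G(\chi)=Q\chi(u_0)$. Since $u_0^2\in\F_Q^\times$ and $\chi$ has odd order, $\chi(u_0)=1$.
\end{proof}

\section{Three families of curves}\label{sec:curves}

Our aim in this section is to determine the zeta functions of the curves used in Theorem \ref{main1} (Propositions \ref{Kummer}, \ref{Fermat} and \ref{AS}).

\subsection{Kummer covers attached to primitive polynomials}

Assume in this subsection that $n\mid q-1$. Let $s\ge 2$ be even, and put $d=q^s-1$. Choose a generator $\omega$ of $\F_{q^s}^\times$, and let
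\[
f(T)=\sum_{0\le i\le s}a_iT^i\qquad(a_s=1)
\]
be its minimal polynomial over $\F_q$. Because $s$ is even, $a_0$ is the norm of $\omega$. Hence $a_0$ generates $\F_q^\times$. Put
\[
L(x)=\sum_{0\le i\le s}a_ix^{q^i},
\]
and let $K_f$ be the function field of the curve $C_f: y^n=L(x)$.

The polynomial $L$ is separable, and its degree is prime to $n$. Thus the affine model is smooth and the place $x=\infty$ is totally ramified. In particular, $K_f/\F_q(x)$ is geometric and cyclic of degree $n$.

\begin{prop}\label{Kummer}
Let $\chi$ run over the non-trivial characters of $\F_q^\times$ with $\chi^n=1$, and put $\gamma_\chi=-G(\chi)$. Then
\[
P_{K_f}(T)=\prod_\chi\bigl(1-\chi(a_0)\gamma_\chi^dT^d\bigr).
\]
\end{prop}

\begin{proof}
Let $\phi$ be the $q$-th power map on $\overline{\F}_q$, and let $W$ be the kernel of $f(\phi^{-1})$ on $\overline{\F}_q$. It is the set of roots of the separable polynomial
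\[
\sum_{0\le i\le s}a_iw^{q^{s-i}}=a_0w^{q^s}+\dots+w .
\]
So $W$ has $q^s$ elements, and it is a line over the field $\F_q[T]/(f)$, with $T$ acting as $\phi^{-1}$. As $T$ generates the multiplicative group of this field, $W\setminus\{0\}$ is a single Frobenius orbit, of length $d$. Hence every $w\in W\setminus\{0\}$ has degree $d$ over $\F_q$, and
\begin{equation}\label{normw}
\Nr_{\F_{q^d}/\F_q}(w)=(-1)^da_0^{-1}=a_0^{-1}.
\end{equation}
For the last equality, note that $d$ is even when $p$ is odd.

Let $E=\F_{q^r}$ and $\chi_E=\chi\circ\Nr_{E/\F_q}$. We have
\[
\sharp C_f(E)=q^r+1+\sum_\chi\sum_{x\in E}\chi_E(L(x)).
\]
The adjoint of $L=f(\phi)$ for the trace form of $E$ is $f(\phi^{-1})$. Therefore $L(E)$ is the annihilator of $W\cap E$, and the kernel of $L$ on $E$ has the same order as $W\cap E$. Thus, for $u\in E$,
\[
\sharp\{x\in E\mid L(x)=u\}=\sum_{w\in W\cap E}\psi_E(wu).
\]
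It follows that
\[
\sum_{x\in E}\chi_E(L(x))=G(\chi_E)\sum_{0\neq w\in W\cap E}\chi_E(w)^{-1}.
\]
If $d\nmid r$, the last sum is empty. If $r=dj$, it equals $d\chi(a_0)^j$ by \eqref{normw}, while $G(\chi_E)=-\gamma_\chi^{dj}$ by \eqref{lifting}. Lemma \ref{binomial} gives the result.
\end{proof}

\subsection{Quotients of Fermat curves}\label{sub:Fermat}

Now let $n\ge 2$ be arbitrary. Let $m\ge n$ be a power of $2$, and put $Q=q^m$.

\begin{lem}\label{order}
Let $t$ be an odd positive integer. Every odd prime $\ell$ dividing $Q^t+1$ satisfies $\ell\equiv 1\pmod{2m}$. If $t=1$, the order of $q$ modulo $\ell$ is exactly $2m$.
\end{lem}

\begin{proof}
The order of $q$ modulo $\ell$ divides $2mt$ and does not divide $mt$. Since $m$ is a power of $2$ and $t$ is odd, this order is a multiple of $2m$.
\end{proof}

Since $Q$ is a square, $Q+1$ is not divisible by $4$. Hence it has an odd prime factor $N$, which we fix. By Lemma \ref{order}, $N>2m>n$, and $N$ divides $q^r-1$ if and only if $2m\mid r$.

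Let $K_N$ be the function field of the curve
\[
C_N:\ x^N=y^{n-1}(1-y).
\]
As a cover of the $y$-line, it is totally ramified at $0$, $1$ and $\infty$. In particular it is geometrically connected.

\begin{prop}\label{Fermat}
$(1)$ We have $P_{K_N}(T)=(1+QT^{2m})^{(N-1)/2m}$.

$(2)$ The extension $K_N/\F_q(x)$ is separable of degree $n$. Its Galois group is doubly transitive, and it is $S_n$ if $p\nmid n(n-1)$.
\end{prop}

\begin{proof}
(1) For $E=\F_{q^r}$, we have
\[
\sharp C_N(E)=q^r+1+\sum_{\chi}\sum_{y\in E}\chi^{n-1}(y)\chi(1-y),
\]
where $\chi$ runs over the characters of $E^\times$ of order $N$. There are none unless $r=2mj$ for some $j$. In that case there are $N-1$ of them, and each inner sum equals $-(-Q)^j$ by \eqref{Jacobi} and Lemma \ref{pure}. Now apply Lemma \ref{binomial} with $d=2m$.

(2) Put $z=y^{n-1}(1-y)$. The derivative $y^{n-2}(n-1-ny)$ is a non-zero polynomial, so $\overline{\F}_q(y)/\overline{\F}_q(z)$ is separable of degree $n$. Let $\Gamma$ be its Galois group. There are two places above $z=0$, with ramification indices $n-1$ and $1$. An inertia group at $z=0$ therefore has orbits of lengths $n-1$ and $1$. Hence $\Gamma$ is doubly transitive.

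Suppose $p\nmid n(n-1)$. Then $p$ is odd. The point $y=(n-1)/n$ has ramification index $2$, and it is the only ramified point in its fibre. So $\Gamma$ contains a transposition, and $\Gamma=S_n$.

Finally, $\overline{\F}_q(x)/\overline{\F}_q(z)$ has degree $N$, which is prime to $n!$. It is thus linearly disjoint from the normal closure of $\overline{\F}_q(y)$. So $K_N/\F_q(x)$ has degree $n$, and its Galois group contains $\Gamma$.
\end{proof}

\subsection{Artin--Schreier covers}

Let $m$, $Q$ and $N$ be as in \S\ref{sub:Fermat}. Choose $b\in\F_q$ with $\Tr_{\F_q/\F_p}(b)=1$, and let $K'_N$ be the function field of
\[
C'_N:\ y^p-y=x^N+b.
\]
Since $p\nmid N$, the place $x=\infty$ is totally ramified. Hence $K'_N/\F_q(x)$ is geometric and cyclic of degree $p$.

\begin{prop}\label{AS}
Let $\psi$ run over the non-trivial characters of $\F_p$. Then
\[
P_{K'_N}(T)=\prod_\psi\bigl(1+\psi(2m)QT^{2m}\bigr)^{(N-1)/2m}.
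\]
\end{prop}

\begin{proof}
For $E=\F_{q^r}$, we have
\[
\sharp C'_N(E)=q^r+1+\sum_\psi\psi(r)\sum_{x\in E}\psi_E(x^N).
\]
The inner sum is $\sum_\chi G(\chi)$, taken over the characters of $E^\times$ of order $N$. It vanishes if $2m\nmid r$. If $r=2mj$, it equals $-(N-1)(-Q)^j$ by Lemma \ref{pure}, and $\psi(r)=\psi(2m)^j$. We conclude by Lemma \ref{binomial}.
\end{proof}

\section{Congruences for class numbers}\label{sec:cong}

In this section we deduce the first main theorem from the formulas of \S\ref{sec:curves}.

\begin{thm}\label{thm:simultaneous}
Let $M$ be a positive integer.
\begin{enumerate}[$(1)$]
\item If $m\ge M$, and $M$ is odd or $q$ is even, then $(h_{K_N},M)=1$.
\item Assume $n\mid q-1$ and $(M,n)=1$. There is an even integer $s_0>0$ such that $(h_{K_f},M)=1$ whenever $s_0\mid s$. Moreover, for each $e\mid n$, some place of $\F_q(x)$ of degree $1$ is unramified in $K_f$ with residue degree $e$.
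\item If $m\ge M$, then $(h_{K'_N},M)=1$.
\end{enumerate}
Consequently Theorem \ref{main1} holds.
\end{thm}

\begin{proof}
(1) By Proposition \ref{Fermat}, $h_{K_N}$ is a power of $Q+1$. Its odd prime factors exceed $2m$ by Lemma \ref{order}. It is odd when $q$ is even.

(2) Let $R$ be the ring generated over $\Z$ by the $np$-th roots of unity. By Proposition \ref{Kummer},
\[
h_{K_f}=\prod_\chi\bigl(1-\chi(a_0)\gamma_\chi^d\bigr),\qquad d=q^s-1,
\]
and each factor lies in $R$. The numbers $\gamma_\chi$ do not depend on $s$ or $f$. Let $d_0$ be the prime-to-$p$ part of the order of $(R/MR)^\times$. Choose an even $s_0>0$ with $q^{s_0}\equiv 1\pmod{d_0}$, and suppose $s_0\mid s$. Then $d_0\mid d$. We show that no factor lies in a prime ideal $\mathfrak{l}$ of $R$ containing $M$.

First suppose $p\in\mathfrak{l}$. Then $\psi\equiv 1\pmod{\mathfrak{l}}$, so $G(\chi)\equiv\sum_u\chi(u)=0$. Each factor is therefore congruent to $1$.

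Next suppose $p\notin\mathfrak{l}$. Since $\gamma_\chi$ divides $q$, it is a unit modulo $\mathfrak{l}$. The order of $(R/\mathfrak{l})^\times$ divides that of $(R/MR)^\times$, so $\gamma_\chi^d$ has $p$-power order modulo $\mathfrak{l}$. On the other hand, $\chi(a_0)$ is a non-trivial $n$-th root of unity, because $a_0$ generates $\F_q^\times$. As $n\notin\mathfrak{l}$, its order modulo $\mathfrak{l}$ is greater than $1$ and prime to $p$. Hence $\chi(a_0)\gamma_\chi^d\not\equiv 1\pmod{\mathfrak{l}}$.

For the last assertion of (2), note that $L(t)=f(1)t$ for $t\in\F_q$, and that $f(1)\neq 0$. So we can choose $t\in\F_q^\times$ such that $L(t)$ has order $e$ in $\F_q^\times/(\F_q^\times)^n$. The place $x=t$ has the required property.

(3) We use Proposition \ref{AS}. If $p=2$, then $h_{K'_N}$ is a power of the odd number $Q+1$. If $p$ is odd, then $\psi(2m)$ runs over the non-trivial $p$-th roots of unity. In this case $h_{K'_N}$ is a power of
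\[
(Q^p+1)/(Q+1)=1-Q+\dots+Q^{p-1},
\]
which is again odd. In both cases Lemma \ref{order} shows that every prime factor of $h_{K'_N}$ exceeds $2m$.

The genera of $K_N$, $K_f$ and $K'_N$ are $(N-1)/2$, $(n-1)d/2$ and $(p-1)(N-1)/2$. They tend to infinity with $m$ and $s$. In case (2), a fractional linear change of $x$ moves any given place of degree $1$ to infinity. Together with Proposition \ref{Fermat} (2), this gives Theorem \ref{main1}.
\end{proof}

\begin{ex}
For $q=3$, $n=2$ and $f=T^2+T+2$, the curve $y^2=x^9+x^3+2x$ has $P_{K_f}(T)=1+3^4T^8$ and class number $82$. For $q=4$, $n=3$ and $s=2$, we have $\gamma_\chi=-2$. This gives cyclic cubic fields of genus $15$ and class number $2^{30}-2^{15}+1$.
\end{ex}

\section{A class number relation}\label{sec:relation}

The goal of this section is Proposition \ref{relation}, which expresses a weighted sum of relative class numbers through values of $\zeta_k$.

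Fix a finite set $\Sigma$ of places of $k$, and an \'etale $k_v$-algebra $A_v$ of degree $n$ for each $v\in\Sigma$. We assume that $\Sigma$ contains two distinct places $v_1$ and $v_2$ such that
\begin{equation}\label{elliptic}
\text{$A_{v_1}$ and $A_{v_2}$ are fields, and $A_{v_2}/k_{v_2}$ is totally ramified.}
\end{equation}
Let $\mathcal{K}$ be the set of isomorphism classes of separable field extensions $K/k$ of degree $n$ with $K\otimes_kk_v\simeq A_v$ for all $v\in\Sigma$. Every $K\in\mathcal{K}$ is geometric, because $v_2$ is totally ramified in it.

\subsection{The mass of a division algebra}

Let $D$ be the central division algebra of dimension $n^2$ over $k$ with invariant $1/n$ at $v_1$, invariant $-1/n$ at $v_2$, and invariant $0$ elsewhere. Choose maximal orders $\cO_v\subset D_v$ such that $\prod_v\cO_v$ is open and compact in $D_\A=D\otimes_k\A$. Put
\[
H(k)=D^\times/k^\times,\qquad H(\A)=D_\A^\times/\A^\times,
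\]
and let $U$ be the image of $\prod_v\cO_v^\times$ in $H(\A)$. We normalize the Haar measure of $H(\A)$ by $\vol(U)=1$.

By A.~Weil \cite[\S\S 3.1--3.2]{Weil}, the quotient $H(k)\backslash H(\A)$ is compact, and its volume for the Tamagawa measure is $n$.

\begin{lem}\label{mass}
We have
\[
\vol\bigl(H(k)\backslash H(\A)\bigr)\sim
n\prod_{2\le i\le n}\zeta_k(i)\prod_{v\in\{v_1,v_2\}}\ \prod_{1\le i\le n-1}(q_v^i-1).
\]
\end{lem}

\begin{proof}
The left-hand side is $n$ divided by the Tamagawa volume of $U$. Up to a power of $q$, the latter is $\prod_v\delta_v/(1-q_v^{-1})$, where $\delta_v$ is the proportion of units in $\cO_v$. For $v\neq v_1,v_2$ we have $\delta_v=\prod_{1\le i\le n}(1-q_v^{-i})$. For $v=v_1,v_2$, the ring $\cO_v$ is local with residue field of order $q_v^n$, so $\delta_v=1-q_v^{-n}$. The formula follows.
\end{proof}

\subsection{A test function}

Let $v\in\Sigma$. The algebra $A_v$ embeds in $D_v$; at $v_1$ and $v_2$ this holds by \eqref{elliptic}. Let $Y_v\in D_v$ be the image of a generator of $A_v$. By Krasner's lemma there is an integer $j$ such that every element of $Y_v+\varpi_v^j\cO_v$ has separable reduced characteristic polynomial and generates an algebra isomorphic to $A_v$.

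Conjugation by $\cO_v^\times$ permutes the cosets of $\varpi_v^j\cO_v$. Let $\Omega_v$ be the union of the cosets in the orbit of $Y_v+\varpi_v^j\cO_v$, and let $\iota_v$ be their number. It is the index of an open subgroup of $\cO_v^\times$. The group $\cO_v^\times$ is an extension of $\F_{q_v^n}^\times$ (for $v=v_1,v_2$) or of $\GL_n(\F_{q_v})$ (otherwise) by a pro-$p$ group. Therefore
\begin{equation}\label{index}
\text{the prime-to-$p$ part of $\iota_v$ divides }
\begin{cases}
q_v^n-1&\text{if $v=v_1,v_2$,}\\
c(q_v)&\text{otherwise.}
\end{cases}
\end{equation}

Fix a place $w\notin\Sigma$. For $r\ge0$, let $\Phi_r$ be the characteristic function of
\[
\prod_{v\in\Sigma}\Omega_v\times\varpi_w^{-r}\cO_w\times\prod_{v\notin\Sigma\cup\{w\}}\cO_v\ \subset D_\A .
\]
We define a function on the finite set $H(k)\backslash H(\A)/U$ by
\[
\Theta_r(g)=\sum_{X\in D}\Phi_r(g^{-1}Xg).
\]

\begin{lem}\label{constant}
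For $r$ large, $\Theta_r$ is constant, and its value satisfies $\Theta_r\sim\prod_{v\in\Sigma}\iota_v$.
\end{lem}

\begin{proof}
Fix $g\in H(\A)$. The function
\[
Y\mapsto\sum_{X\in D}\Phi_r\bigl(g^{-1}(X+Y)g\bigr)
\]
on the compact group $D_\A/D$ is invariant under translation by an open subgroup $\Lambda_r$. We may take these subgroups to increase with $r$, and their union to contain the image of $D_w$. This image is dense, by the strong approximation theorem for the additive group. By compactness, $\Lambda_r=D_\A/D$ for $r$ large.

The function is then constant. So $\Theta_r(g)$ equals its mean value $\int_{D_\A}\Phi_r(Y)\,dY$, where $D_\A/D$ has volume $1$. Here we use that conjugation by $g$ preserves $dY$. One value of $r$ works for all $g$, since there are finitely many double cosets.

The volume of an open compact $\F_q$-subspace $\Lambda$ of $D_\A$ is $\sharp(D\cap\Lambda)/[D_\A:D+\Lambda]$, which is a power of $q$. The support of $\Phi_r$ is a disjoint union of $\prod_{v\in\Sigma}\iota_v$ cosets of such a subspace. This proves the lemma.
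\end{proof}

\subsection{Contribution of a conjugacy class}

Let $K\in\mathcal{K}$. Put $T(k)=K^\times/k^\times$ and $T(\A)=\A_K^\times/\A^\times$. Let $T^0\subset T(\A)$ be the image of the group of ideles of $K$ which are units at every place.

\begin{lem}\label{torus}
For every Haar measure on $T(\A)$, we have
\[
\vol\bigl(T(k)\backslash T(\A)\bigr)/\vol(T^0)=n\,h_K/h_k .
\]
\end{lem}

\begin{proof}
The left-hand side is $\sharp\bigl(T(k)\backslash T(\A)/T^0\bigr)/\sharp\bigl(T(k)\cap T^0\bigr)$. Let $\rho:\Pic(k)\to\Pic(K)$ be the pull-back map on divisor classes. The numerator is the order of the cokernel of $\rho$. Since $K/k$ is geometric, $\rho$ multiplies degrees by $n$. The degree maps of both fields are surjective onto $\Z$, so this order is $n\cdot\sharp\ker(\rho)\cdot h_K/h_k$.

The group $T(k)\cap T^0$ consists of the classes of those $t\in K^\times$ whose divisor is the pull-back of a divisor of $k$. Sending $t$ to the class of that divisor gives a surjection onto $\ker(\rho)$. It is injective because $K$ and $k$ have the same constants.
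\end{proof}

\begin{prop}\label{relation}
There are integers $e_K\ge 0$ for $K\in\mathcal{K}$, almost all zero, such that
\[
\sum_{K\in\mathcal{K}}e_K\frac{h_K}{h_k}\ \sim\
\prod_{2\le i\le n}\zeta_k(i)\cdot\prod_{v\in\{v_1,v_2\}}\ \prod_{1\le i\le n-1}(q_v^i-1)\cdot\prod_{v\in\Sigma}\iota_v .
\]
\end{prop}

\begin{proof}
Take $r$ as in Lemma \ref{constant}, and let $I$ be the integral of $\Theta_r$ over $H(k)\backslash H(\A)$. By Lemmas \ref{mass} and \ref{constant}, $I/n$ equals the right-hand side up to a power of $q$.

We now split the sum defining $\Theta_r$ into $D^\times$-conjugacy classes. Only finitely many classes contribute, because there are finitely many double cosets and $\Phi_r$ has compact support. Let $X$ represent a class that contributes. Its reduced characteristic polynomial is separable, and it is irreducible over $k_{v_1}$. So $K=k(X)$ is a field of degree $n$, and it belongs to $\mathcal{K}$ by the choice of the sets $\Omega_v$. It is its own centralizer in $D$.

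Let $T$ be attached to $K$ as above. Unfolding shows that the contribution of the class to $I$ is
\[
\int_{T(k)\backslash H(\A)}\Phi_r(g^{-1}Xg)\,dg
=\sum_{g\in T(\A)\backslash H(\A)/U}\Phi_r(g^{-1}Xg)\,
\frac{\vol\bigl(T(k)\backslash T(\A)\bigr)}{\vol\bigl(T(\A)\cap gUg^{-1}\bigr)} .
\]
An element of $T(\A)\cap gUg^{-1}$ is represented by an idele of $K$ lying in the compact group $g(\prod_v\cO_v^\times)g^{-1}$. Such an idele is a unit at every place. Hence $T(\A)\cap gUg^{-1}$ is an open subgroup of $T^0$. By Lemma \ref{torus}, each term of the last sum is a non-negative integral multiple of $nh_K/h_k$. Summing over the classes and dividing by $n$ completes the proof.
\end{proof}

\section{Extensions with prescribed completions}\label{sec:local}

In this section we deduce the second main theorem from Proposition \ref{relation}.

\begin{thm}\label{thm:local}
Let $S$ be a finite set of places of $k$, let $A_v$ be an \'etale $k_v$-algebra of degree $n$ for each $v\in S$, and define $B$ by \eqref{B}. For every prime $\ell\neq p$, infinitely many geometric separable extensions $K/k$ of degree $n$ have Galois group $S_n$, have completions $A_v$ at all $v\in S$, and satisfy $\ord_\ell(h_K/h_k)\le\ord_\ell(B)$.
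\end{thm}

\begin{proof}
Let $\mathcal{F}$ be any finite set of separable extensions of $k$ of degree $n$. It suffices to find a field with the required properties which is not isomorphic to a member of $\mathcal{F}$.

The field $k$ has places of every sufficiently large degree. Choose four distinct places $v_1,\dots,v_4$ outside $S$, of degrees prime to $\ell(\ell-1)$, and unramified in every member of $\mathcal{F}$. Raising to a power prime to $\ell(\ell-1)$ is an automorphism of $(\Z/\ell^a\Z)^\times$ for every $a\ge1$. Hence
\begin{equation}\label{auxiliary}
\ord_\ell\bigl(c(q_{v_j})\bigr)=\ord_\ell\bigl(c(q)\bigr)\qquad(1\le j\le 4).
\end{equation}
Put $\Sigma=S\cup\{v_1,\dots,v_4\}$, and choose the new local algebras as follows.
\begin{itemize}
\item $A_{v_1}$ is the unramified field of degree $n$.
\item $A_{v_2}$ is the field defined by the separable Eisenstein polynomial $y^n+\varpi_{v_2}y+\varpi_{v_2}$.
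\item $A_{v_3}$ is the product of $k_{v_3}$ and the unramified field of degree $n-1$.
\item $A_{v_4}$ is the product of $k_{v_4}^{\,n-2}$ and the unramified quadratic field.
\end{itemize}
Then \eqref{elliptic} holds. Let $K$ belong to the corresponding set $\mathcal{K}$. It is geometric. It is ramified at $v_2$, so it is not isomorphic to a member of $\mathcal{F}$. Its Galois group is transitive, and it contains an $(n-1)$-cycle and a transposition. So this group is $S_n$.

By \eqref{zetavalue} and \eqref{index}, the right-hand side of Proposition \ref{relation} is non-zero, with $\ell$-adic valuation at most
\[
\sum_{1\le i\le n-1}\ord_\ell\bigl(P_k(q^i)\bigr)+\sum_{v\in\Sigma}\ord_\ell\bigl(c(q_v)\bigr).
\]
By \eqref{auxiliary} this equals $\ord_\ell(B)$. Therefore some term on the left-hand side has valuation at most $\ord_\ell(B)$. Since $e_K$ is an integer, the corresponding field $K$ has the required properties.
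\end{proof}

For the rational function field we obtain every signature.

\begin{cor}
Let $\ell$ be a prime not dividing $p\,c(q)$, and let $A$ be an \'etale algebra of degree $n$ over $\F_q((1/x))$. There are infinitely many geometric extensions $K/\F_q(x)$ of degree $n$, with Galois group $S_n$ and with completion $A$ at infinity, such that $\ell$ divides neither $h_K$ nor the ideal class number of the integral closure of $\F_q[x]$ in $K$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:local} with $k=\F_q(x)$ and $S=\{\infty\}$. Here $P_k=1$ and $B=c(q)^5$, so $\ell\nmid h_K$. The ideal class group is an extension of a cyclic group of order $\delta$ by a quotient of the group of divisor classes of degree $0$. Here $\delta\le n$ is the greatest common divisor of the degrees of the infinite places of $K$. The order of $q$ modulo $\ell$ exceeds $n$, so $\ell>n$ and $\ell\nmid\delta$.
\end{proof}

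\end{document}
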